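\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbf X}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exmp}[teo]{Example}

\begin{document}

\title[Rumor processes on transitive graphs]
{A common critical density for rumor processes\\ on nonamenable graphs and on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two rumor processes on transitive graphs. Every vertex hosts a random number of stations with independent random ranges. In the firework process an informed station passes the signal to its whole range. In the reverse firework process a station is informed as soon as its range contains an informed vertex.
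We prove that on every nonamenable unimodular transitive graph the two processes have the same critical density, and that below it the expected number of informed vertices is finite. No moment assumption is needed. This property characterizes nonamenability, even among ranges with finite mean size.
We then consider $\Z^d$, $d\ge2$, where the ranges are balls of random radius $R$. The critical densities are equal and positive if $\E[R^d]<\infty$, they both vanish if $r^d\pr(R\ge r)$ is unbounded, and they differ in all the remaining cases.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Rumor percolation describes a signal relayed by stations of random strength placed on the vertices of a graph. Junior, Machado and Zuluaga \cite{JMZ} introduced two versions of it on $\N$, the \textit{firework} and the \textit{reverse firework} process. The basic problem is to decide when the signal reaches infinitely many vertices. On $\N$ a renewal structure gives necessary and sufficient conditions \cite{GGJR,JMZ}. Bertacchi and Zucca \cite{BZ} extended these conditions to a random number of stations per vertex and studied both processes on Galton--Watson trees; see also \cite{BZ2,JMZ2} and the survey \cite{JMR}. They showed that on $\N$ the reverse process survives whenever the firework process does, while the converse may fail. The exact criteria in these works rely on the absence of cycles. For graphs with cycles and unbounded radii, even for $\Z^2$, we are aware only of sufficient conditions for survival or extinction, such as those of \cite{LR}.

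Let us describe the processes on a general graph. A \textit{station} is a pair $(x,A)$, where the vertex $x$ is its location and the finite set $A$ is its \textit{range}. The main example is a ball of random radius centered at $x$, but other random sets are allowed. Draw an arrow $x\to y$ if some station located at $x$ has $y$ in its range. At time $0$ only the root $o$ is informed.
\begin{enumerate}[(a)]
\item In the firework process, $y$ is informed at time $n+1$ if $x\to y$ for some $x$ which is informed at time $n$.
\item In the reverse firework process, $x$ is informed at time $n+1$ if $x\to y$ for some $y$ which is informed at time $n$.
\end{enumerate}
The vertices which are eventually informed form, respectively, the out-cluster $C^+(o)$ and the in-cluster $C^-(o)$ of one random directed graph. A process \textit{survives} if its cluster is infinite with positive probability.

When the number of stations per vertex is Poisson with mean $\lambda$, there are two critical densities, $\lambda_F$ for the firework process and $\lambda_R$ for the reverse one. On a unimodular transitive graph the two clusters have the same expected size, which becomes infinite at a third critical density $\lambda_T$. Their laws, however, can be very different: out-degrees may be heavy tailed while in-degrees are sums of independent indicators. We prove that
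\begin{equation}\label{eq:main}
\lambda_F=\lambda_R=\lambda_T
\end{equation}
on every nonamenable unimodular transitive graph, with no moment assumption on the ranges. On every amenable transitive graph \eqref{eq:main} fails for some ranges of finite mean size. On $\Z^d$ we determine all the laws of the radius for which \eqref{eq:main} holds.

The equality $\lambda_F=\lambda_T$ says that the phase transition is sharp. For Bernoulli percolation this is the theorem of Menshikov \cite{M} and Aizenman and Barsky \cite{AB}. The closest directed result we know is by Angel, de la Riva, Hermon and Shi \cite{ADHS}. It covers the frog model with a fixed lifespan on transitive graphs, where the ranges have light tails. Heavy tails are a known obstacle. For the undirected Boolean model, sharpness was proved in \cite{DRT} under a moment of order $5d-3$, and in \cite{DT} for all but countably many power laws. Undirected models with unbounded ranges on other graphs are studied in \cite{F,PR}. For independent arrows with symmetric probabilities, as in \cite{LRS}, the in-cluster and the out-cluster have the same law, so the comparison of the two processes is immediate.

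Our route to \eqref{eq:main} goes through the reverse process. The argument of Duminil-Copin and Tassion \cite{DCT} breaks down for the firework process, because a single station can inform a huge number of vertices. In the reverse process a station informs only its own location, and the argument gives $\lambda_R=\lambda_T$ for every law. The main task is then to turn survival of the reverse process into survival of the firework process. On nonamenable graphs we show that infinite in-clusters force the out-cluster of \textit{every} finite set to be much larger than the set (Lemma~\ref{lem:expansion}). We conclude with a block version of an exploration of Benjamini and Schramm \cite{BS}. On $\Z^d$ we truncate the reverse process by a renormalization in the style of Grimmett and Marstrand \cite{GM}; a truncation theorem for the undirected Boolean model is in \cite{DT}.

The paper is organized as follows. Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:reverse} deals with the reverse process (Theorem~\ref{th:reverse}). Section~\ref{sec:nonamenable} contains the result for nonamenable graphs (Theorem~\ref{th:nonamenable}) and its converse (Theorem~\ref{th:amenable}). Section~\ref{sec:Zd} is devoted to $\Z^d$ (Theorems~\ref{th:Zd} and~\ref{th:balls}). In Section~\ref{sec:RE} we return to the random environment of \cite{BZ}, where the number of stations has an arbitrary law. The proofs are collected in Section~\ref{sec:proofs}. We do not determine whether the processes survive at the critical density itself.

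\section{Preliminaries and construction of the processes}\label{sec:prelim}

\subsection{Transitive graphs}

Throughout, $\X=(V,E)$ is an infinite, connected, locally finite graph with root $o$, and $\Gamma$ is a closed group of automorphisms which acts transitively. We assume that $\Gamma$ is \textit{unimodular}. This means that the mass transport principle \cite{BLPS}
\begin{equation}\label{eq:MTP}
\sum_{y\in V} f(o,y)=\sum_{y\in V} f(y,o)
\end{equation}
holds for every $f\ge0$ such that $f(\gamma x,\gamma y)=f(x,y)$ for all $\gamma\in\Gamma$. All Cayley graphs and all amenable transitive graphs are covered.

We write $B(x,r)$ for the ball in the graph distance and $S^r:=\bigcup_{x\in S}B(x,r)$. The graph is \textit{nonamenable} if there is $h>0$ such that $|S^1|\ge(1+h)|S|$ for all finite $S\subset V$. In this case $|S^r|\ge(1+h)^r|S|$.

\subsection{Stations with random ranges}

A \textit{range law} is a family $\nu=\{\nu_x\}_{x\in V}$ of probability measures on the finite subsets of $V$ such that $\nu_{\gamma x}(\gamma A)=\nu_x(A)$ for all $\gamma\in\Gamma$ and
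\begin{equation}\label{eq:irr}
\nu_x(y\in A)>0\quad\text{whenever $x$ and $y$ are neighbors.}
\end{equation}
We put $m:=\sum_A|A|\,\nu_o(A)\in(0,\infty]$. For $K\ge1$, the \textit{truncated} law $\nu^K$ is obtained by replacing the range $A$ of a station at $x$ with $A\cap B(x,K)$.

The configuration $\omega_\lambda$ of \textit{density} $\lambda$ is the Poisson process of stations in which $(x,A)$ has intensity $\lambda\nu_x(A)$. A \textit{path} is a sequence of arrows $x_0\to\dots\to x_n$, with $n\ge0$. It is \textit{inside} a set if all its vertices belong to that set. We denote by $C^+(S)$ the set of vertices reached by a path from $S$, and by $C^-(S)$ the set of vertices which have a path to $S$. A station \textit{meets} a set if its range does, and \textit{misses} it otherwise.

By \eqref{eq:MTP} we may define
\[
\theta^\pm(\lambda):=\pr_\lambda(|C^\pm(o)|=\infty),\qquad
\chi(\lambda):=\E_\lambda|C^+(o)|=\E_\lambda|C^-(o)|.
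\]
The critical densities $\lambda_F$, $\lambda_R$ and $\lambda_T$ are the infima of the values of $\lambda$ such that $\theta^+(\lambda)>0$, $\theta^-(\lambda)>0$ and $\chi(\lambda)=\infty$, respectively. Clearly $\lambda_T\le\min(\lambda_F,\lambda_R)$.

We use three standard facts. Events which are $\Gamma$-invariant have probability $0$ or $1$. Increasing events are positively correlated (Harris' inequality). Finally, if an increasing event $\mathcal E$ depends on a set of stations of finite total intensity, then
\begin{equation}\label{eq:russo}
\frac{d}{d\lambda}\pr_\lambda(\mathcal E)=\sum_{(x,A)}\nu_x(A)\,
\pr\big(\omega_\lambda\notin\mathcal E,\ \omega_\lambda\cup\{(x,A)\}\in\mathcal E\big).
\end{equation}
For the last two facts see \cite[Chapters 19 and 20]{LP}.

\section{Reverse firework process on transitive graphs}\label{sec:reverse}

The critical density of the reverse process is always determined by the expected size of the cluster.

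\begin{teo}\label{th:reverse}
For every range law we have $\lambda_R=\lambda_T$. More precisely:
\begin{enumerate}
\item if $m=\infty$ then $\theta^-(\lambda)=1$ for all $\lambda>0$;
\item if $m<\infty$ then $\lambda_T\ge1/m$, and $\theta^-(\lambda)\ge1-\lambda_T/\lambda$ for all $\lambda>\lambda_T$.
\end{enumerate}
\end{teo}

In particular $\lambda_R\le\lambda_F$, in agreement with the comparison found on $\N$ in \cite{BZ}. For the firework process the method of \cite{DCT} gives the following auxiliary result (compare \cite{ADHS}). The bound degenerates as $K\to\infty$.

\begin{pro}\label{pro:bounded}
For a truncated law $\nu^K$ we have $\theta^+(\lambda)\ge1-(\lambda_T/\lambda)^{1/|B(o,K)|}$ for all $\lambda>\lambda_T$. Hence \eqref{eq:main} holds for $\nu^K$.
\end{pro}

\section{Firework process on nonamenable graphs}\label{sec:nonamenable}

\begin{teo}\label{th:nonamenable}
If $\X$ is nonamenable then, for every range law $\nu$,
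\[
\lambda_F=\lambda_R=\lambda_T=\lim_{K\to\infty}\lambda_F(\nu^K).
\]
In particular, the firework process survives at every density if and only if $m=\infty$.
\end{teo}

The common value is finite, by \eqref{eq:irr} and a comparison with site percolation \cite{BS}. The last equality shows that above the critical density the signal does not need arbitrarily long transmissions.

Nonamenability cannot be dropped, even when $m$ is finite.

\begin{teo}\label{th:amenable}
If $\X$ is amenable, there is a range law with $m<\infty$ and $0<\lambda_R<\lambda_F$. Consequently, $\X$ is nonamenable if and only if $\lambda_F=\lambda_R$ for all range laws with $m<\infty$.
\end{teo}

For this law there is an interval of densities in which the firework process dies out almost surely although its expected size is infinite.

\begin{rem}\label{rem:subexp}
If $\X$ has subexponential growth, there is a range law supported on the balls $B(x,r)$ such that $0=\lambda_R<\lambda_F$ (see the details in Section~\ref{sec:proofs}).
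\end{rem}

\begin{exmp}\label{ex:frog}
Let the range be the trace of a simple random walk run for an independent finite time $T\ge1$. The firework process is then the frog model with Poisson$(\lambda)$ frogs per vertex and lifetime $T$. On a nonamenable graph the walk is transient, so $m<\infty$ if and only if $\E[T]<\infty$. By Theorem~\ref{th:nonamenable}, this frog model has an extinction phase if and only if $\E[T]<\infty$. Moreover, for every law of $T$, the expected number of visited vertices is finite below the critical density.
\end{exmp}

\section{Firework and reverse firework processes on $\Z^d$}\label{sec:Zd}

Here $\X=\Z^d$ with $d\ge2$, and $\Gamma$ is the full automorphism group. We write $\|\cdot\|$ for the sup norm. The \textit{reach} of a station $(x,A)$ is $\rho:=\max_{y\in A\cup\{x\}}\|y-x\|$. By Theorem~\ref{th:amenable} the condition $m<\infty$ does not imply \eqref{eq:main}. The corresponding condition on the reach does.

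\begin{teo}\label{th:Zd}
If $\E[\rho^d]<\infty$ then
\[
\lambda_F=\lambda_R=\lambda_T=\lim_{K\to\infty}\lambda_F(\nu^K)\in(0,\infty).
\]
\end{teo}

This applies, for instance, to the frog model of Example~\ref{ex:frog} when $\E[T^{d/2}]<\infty$. For balls we can treat every law of the radius.

\begin{teo}\label{th:balls}
Let the range of a station at $x$ be $B(x,R)$, where $\pr(R\ge1)>0$. Then
\begin{enumerate}
\item $\lambda_R>0$ if and only if $\E[R^d]<\infty$, and in this case $\lambda_F=\lambda_R$;
\item $\lambda_F>0$ if and only if $M_R:=\sup_{r\ge1}r^d\,\pr(R\ge r)<\infty$.
\end{enumerate}
\end{teo}

The three possible behaviors are collected in the following table.
\begin{center}
\begin{tabular}{c|c|c}
$\E[R^d]<\infty$ & $\E[R^d]=\infty$, $M_R<\infty$ & $M_R=\infty$\\ \hline
$0<\lambda_R=\lambda_F$ & $0=\lambda_R<\lambda_F$ & $\lambda_R=\lambda_F=0$
\end{tabular}
\end{center}
In the middle case, for instance when $\pr(R\ge r)=r^{-d}$, every vertex lies in the range of infinitely many stations. Still, the firework process dies out at low density.

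\section{Processes in random environment}\label{sec:RE}

As in \cite{BZ}, let the numbers of stations be i.i.d.~copies of an $\N$-valued variable $N$ with $\pr(N>0)>0$ and generating function $G_N$. The ranges are balls whose radii are i.i.d.~copies of $R$, with $\pr(R<1)\in(0,1)$. To obtain a one-parameter family, we let each vertex keep its stations with probability $p\in(0,1]$ and lose all of them otherwise. The resulting numbers of stations form the \textit{environment}.

Let $p_F$ and $p_R$ be the infima of the values of $p$ for which the two processes have positive annealed probability of survival, with $\inf\emptyset:=1$. Define
\[
q_r:=1-G_N(\pr(R<r)),\qquad W:=\sum_{r\ge1}|B(o,r)\setminus B(o,r-1)|\,q_r .
\]
The series $W$ is the analogue of the one which governs the reverse process on $\N$ in \cite{BZ}.

\begin{cor}\label{cor:RE}
\begin{enumerate}
\item We have $p_R\le p_F$, and $p_R>0$ if and only if $W<\infty$.
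\item Suppose that $\X$ is nonamenable, or that $\X=\Z^d$, $d\ge2$, and $W<\infty$. Then $p_F=p_R$, and both processes have finite expected size when $p<p_F$.
\item On $\Z^d$, $d\ge2$, we have $p_F>0$ if and only if $\sup_r r^dq_r<\infty$.
\item Let $R$ be unbounded. If the reverse process has positive annealed probability of survival, it survives in almost every environment. The same holds for the firework process in almost every environment with a station at $o$.
\end{enumerate}
\end{cor}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:reverse}]
By \eqref{eq:MTP}, $\sum_x\nu_x(o\in A)=m$.

(1) The events $\{x\to o\}$ are independent and have probability at least $(1-e^{-\lambda})\nu_x(o\in A)$. If $m=\infty$, infinitely many of them occur almost surely.

(2) We follow the scheme of \cite{DCT}. For a finite set $S\ni o$, let $I_S$ be the set of vertices which have a path to $o$ inside $S$, and put
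\[
\varphi_\lambda(S):=\lambda\sum_{x\notin S}\E_\lambda\big[\nu_x(A\cap I_S\neq\emptyset)\big].
\]
We claim that $\varphi_\lambda(S)<1$ implies $\chi(\lambda)<\infty$. Given a finite set $\Lambda$, let $J(u)$ be the set of vertices with a path to $u$ inside $\Lambda$, and let $a:=\max_{u\in\Lambda}\E|J(u)|$. After moving $\Lambda$ by an automorphism, we may assume that the maximum is attained at $o$.

Take a self-avoiding path inside $\Lambda$ from some $z\notin S$ to $o$, and let $x$ be the vertex preceding its first visit to $I_S$. Then $x\notin S$ and a station at $x$ meets $I_S$. The path from $z$ to $x$ uses no station located in $I_S\cup\{x\}$. The event $\{I_S=I\}$ concerns the stations located in $I$ and forbids those located in $S\setminus I$ which meet $I$. It leaves all other stations unconditioned. Therefore
\[
\pr(z\in J(o)\mid I_S=I)\le\sum_{x\in\Lambda\setminus S}\lambda\nu_x(A\cap I\ne\emptyset)\,\pr(z\in J(x)).
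\]
Summing over $z$ and averaging over $I$ gives $a\le|S|+\varphi_\lambda(S)a$. This bounds $a$ uniformly in $\Lambda$ and proves the claim. Since $\varphi_\lambda(\{o\})\le\lambda m$, we get $\lambda_T\ge1/m$.

Now let $\lambda>\lambda_T$, so that $\varphi_\lambda(S)\ge1$ for all $S$. For a finite $\Lambda\ni o$ put
\[
f(\lambda):=\pr_\lambda(C^-(o)\not\subset\Lambda),\qquad
\mathcal S:=\{y\in\Lambda\colon C^-(y)\subset\Lambda\}.
\]
The event defining $f$ depends only on the stations meeting $\Lambda$, which have finite total intensity. The event $\{\mathcal S=S\}$ depends only on the stations located outside $S$, so it is independent of $I_S$. If it occurs and $o\in S$, then adding a station located outside $S$ which meets $I_S$ produces $C^-(o)\not\subset\Lambda$. By \eqref{eq:russo},
\[
\lambda f'(\lambda)\ge\sum_{S\ni o}\pr_\lambda(\mathcal S=S)\,\varphi_\lambda(S)\ge1-f(\lambda).
\]
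Thus $\lambda(1-f(\lambda))$ is nonincreasing on $(\lambda_T,\infty)$, whence $f(\lambda)\ge1-\lambda_T/\lambda$. It remains to let $\Lambda\uparrow V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:bounded}]
Write $\nu$ for $\nu^K$ and put $b:=|B(o,K)|$. Given a finite $S\ni o$, call $(x,A)$ \textit{internal} if $A\cup\{x\}\subset S$. Let $O_S$ be the set reached from $o$ through internal stations, and put
\[
\psi_\lambda(S):=\lambda\,\E_\lambda\sum_{x\in O_S}\nu_x(A\not\subset S).
\]
A path from $o$ which ends outside $O_S$ leaves $O_S$ for the last time through a station which is not internal. The expected number of such stations located in $O_S$ is $\psi_\lambda(S)$, and each range has at most $b$ vertices. Given $O_S$ and the stations located there, the remaining stations are unconditioned.

Let $a$ be the largest expected number of vertices reached inside a finite set $\Lambda$ from one of its vertices. As in the previous proof we get $a\le|S|+b\,\psi_\lambda(S)a$. Hence $\psi_\lambda(S)\ge1/b$ for all $S$ when $\lambda>\lambda_T$.

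Put $f(\lambda):=\pr_\lambda(C^+(o)\not\subset\Lambda)$ and $\mathcal S:=\{y\in\Lambda\colon C^+(y)\subset\Lambda\}$. We have $\mathcal S=S$ if and only if all stations located in $S$ are internal and each vertex of $\Lambda\setminus S$ has a path to $V\setminus\Lambda$ avoiding $S$. This event is independent of $O_S$. On it, if $o\in S$, adding $(x,A)$ with $x\in O_S$ and $A\not\subset S$ produces $C^+(o)\not\subset\Lambda$. By \eqref{eq:russo}, $\lambda f'\ge(1-f)/b$ on $(\lambda_T,\infty)$. We integrate and let $\Lambda\uparrow V$.
\end{proof}

The proof of Theorem~\ref{th:nonamenable} rests on two lemmas. We write $C^+_\ell(S)$ for the set of vertices reached from $S$ in at most $\ell$ steps.

\begin{lem}\label{lem:expansion}
Suppose that $\theta:=\theta^-(\lambda)>0$, and let $\mu>\lambda$ and $L\ge1$. There exist $K$ and $\ell$ such that, for the law $\nu^K$,
\[
\E_\mu|C^+_\ell(S)|\ge\frac{\theta}{4}\,|S^L|\qquad\text{for every finite }S\subset V.
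\]
\end{lem}

\begin{proof}
Write $\omega_\mu=\omega\cup\omega'$, where $\omega$ and $\omega'$ are independent with densities $\lambda$ and $\mu-\lambda$. By \eqref{eq:irr} there is $q>0$, independent of $K$, such that each arrow between neighbors is present in $\omega'$ with probability at least $q$. Choose $n$ with $(1-q^L)^n\le1/2$.

Let $I(y)$ be the set of vertices with a path of at most $\ell_0$ steps to $y$ in $\omega$ truncated at $K$. This finite set increases to the in-cluster of $y$ in $\omega$ as $K,\ell_0\to\infty$. We can therefore fix $K$ and $\ell_0$ such that
\[
\pr\big(|I(y)|\ge n|B(o,2L)|\big)\ge\theta/2 .
\]
On this event $I(y)$ contains $n$ vertices at mutual distances larger than $2L$. Let $J(y)$ be chosen uniformly among such sets of $n$ vertices, and put $J(y):=\emptyset$ on the complementary event. By \eqref{eq:MTP}, for every $x$,
\begin{equation}\label{eq:J}
\sum_{y}\pr(x\in J(y))=\E|J(o)|\ge n\theta/2 .
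\end{equation}

Fix $S$ and $y$, condition on $\omega$ and $J(y)$, and let $k:=|J(y)\cap S^L|\le n$. For each $x\in J(y)\cap S^L$ choose a geodesic of $\X$ from $S$ to $x$. These geodesics lie in the disjoint balls $B(x,L)$. Each of them is a path of $\omega'$ with probability at least $q^L$, independently of the others. With $\ell:=\ell_0+L$, the conditional probability that $y\in C_\ell^+(S)$ is thus at least
\[
1-(1-q^L)^k\ge\frac kn\big(1-(1-q^L)^n\big)\ge\frac{k}{2n},
\]
by concavity in $k$. We take expectations, sum over $y$ and apply \eqref{eq:J} to each $x\in S^L$.
\end{proof}

The next lemma adapts the exploration which gives $p_c\le1/(1+h)$ in \cite{BS}.

\begin{lem}\label{lem:exploration}
Consider a truncated law $\nu^K$ and let $\mu,\delta>0$. Suppose that, for some $\ell$,
\begin{equation}\label{eq:expand}
\E_\mu|C^+_\ell(S)\setminus S|\ge\frac{2\mu}{1-e^{-\delta}}\,|S|\qquad\text{for every finite }S\subset V.
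\end{equation}
Then $\theta^+(\mu+\delta)>0$.
\end{lem}

\begin{proof}
Let $\omega$ and $\omega'$ be independent with densities $\mu$ and $\delta$. Denote by $D(A,S)$ the set reached from $A\setminus S$ by paths of $\omega$ which avoid $S$ and have at most $\ell$ steps. Put
\[
g(x,S):=\sum_A\nu^K_x(A)\,\E|D(A,S)|.
\]
This is nonincreasing in $S$. By cutting paths at their last visit to $S$, we see that $C^+_\ell(S)\setminus S$ is covered by the sets $D(A,S)$ with $(x,A)\in\omega$ and $x\in S$. For fixed $A$, the set $D(A,S)$ does not depend on the stations located in $S$. The left-hand side of \eqref{eq:expand} is therefore at most $\mu\sum_{x\in S}g(x,S)$, and we obtain
\begin{equation}\label{eq:g}
(1-e^{-\delta})\sum_{x\in S}g(x,S)\ge2|S|\qquad\text{for every finite }S.
\end{equation}

Starting from a finite set $S_0$, we construct subsets $S_0\subset S_1\subset\cdots$ of its out-cluster in $\omega\cup\omega'$. At step $t$ we pick, by a fixed rule, a vertex $x_t\in S_{t-1}$ which has not been picked before. If $\omega'$ has no station at $x_t$, we put $S_t:=S_{t-1}$. Otherwise we choose one such station $(x_t,A)$ uniformly and put $S_t:=S_{t-1}\cup D(A,S_{t-1})$. We stop at the time $\tau\le\infty$ when all vertices of the current set have been picked.

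To find $D(A,S_{t-1})$ we only inspect stations of $\omega$ located in that set. Hence, after step $t$, the stations of $\omega$ located outside $S_t$ are still unconditioned. It follows that the conditional mean of $\xi_t:=|S_t|-|S_{t-1}|$ given the past is
\[
e_t:=(1-e^{-\delta})\,g(x_t,S_{t-1}).
\]
Both $\xi_t$ and $e_t$ lie in $[0,b]$, where $b:=|B(o,K(\ell+1))|$.

If $\tau=n$, then $S_n=\{x_1,\dots,x_n\}$, so that $n\ge|S_0|$ and $\sum_{t\le n}\xi_t\le n$. On the other hand, the monotonicity of $g$ and \eqref{eq:g} give
\[
\sum_{t\le n}e_t\ge(1-e^{-\delta})\sum_{x\in S_n}g(x,S_n)\ge2n.
\]
Azuma's inequality for the martingale $\sum_{t\le n\wedge\tau}(\xi_t-e_t)$ yields $\pr(\tau=n)\le e^{-n/(2b^2)}$. Thus $\pr(\tau<\infty)<1$ when $|S_0|$ is large, and some vertex of $S_0$ has an infinite out-cluster with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nonamenable}]
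Let $\lambda>\lambda_R$, $\delta>0$ and $\mu:=\lambda+\delta$. Choose $L$ such that
\[
\frac{\theta^-(\lambda)}4(1+h)^L\ge1+\frac{2\mu}{1-e^{-\delta}}.
\]
By Lemma~\ref{lem:expansion} and nonamenability, \eqref{eq:expand} holds for some $K$ and $\ell$. Lemma~\ref{lem:exploration} then gives $\lambda_F(\nu^K)\le\lambda+2\delta$. Together with Theorem~\ref{th:reverse}, this shows that
\begin{equation}\label{eq:chain}
\lambda_F\le\lim_{K\to\infty}\lambda_F(\nu^K)\le\lambda_R=\lambda_T\le\lambda_F .
\end{equation}
By Theorem~\ref{th:reverse}, the common value is $0$ if and only if $m=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:amenable}]
We construct finite measures $\nu_x$ such that $m<\infty$, $\theta^+(1)=0$ and $\theta^-(1/2)>0$. Normalizing them only rescales $\lambda$, and $\lambda_R>0$ follows from Theorem~\ref{th:reverse}.

For a finite set $F$ let $F^{-D}:=\{y\colon B(y,D)\subset F\}$. By amenability, for all $D$ and $\varepsilon>0$ there are arbitrarily large sets $F$ with $|F^{-D}|\ge(1-\varepsilon)|F|$. Let $F(x):=\gamma F$, where $\gamma$ is chosen according to the Haar measure on the compact set $\{\gamma\in\Gamma\colon\gamma o=x\}$. By \eqref{eq:MTP},
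\begin{equation}\label{eq:interior}
\sum_x\pr\big(B(o,D)\subset F(x)\big)=|F^{-D}|.
\end{equation}

The stations are divided into levels. At level $0$, $\nu_x$ gives mass $1/(2|B(o,1)|)$ to $B(x,1)$. The levels $k\ge1$ are grouped into consecutive blocks, and block $i\ge0$ contains $160(i+4)$ levels. A level $k$ in block $i$ has mass $w_k:=1/(4|F_k|)$, where $F_k$ is a finite set chosen below. Its range is obtained from $F_k(x)$ by keeping each vertex independently with probability $2^{-i}$. Whatever the sets $F_k$ are,
\[
m=\frac12+\sum_{i\ge0}40(i+4)2^{-i}<\infty .
\]
We choose the sets $F_k$ one after the other. All the requirements below are met when $F_k$ is large enough and $|F_k^{-D}|/|F_k|$ is close enough to $1$, for some $D$ depending on the previous levels.

(a) \textit{Extinction of the firework process at $\lambda=1$.} Let $C^{(k)}$ denote out-clusters which use only the levels up to $k$, and put $\chi_k:=\E|C^{(k)}(o)|$. A comparison with a branching process gives $\chi_0\le2$. If $\chi_{k-1}<\infty$, then
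\[
\E|C^{(k-1)}(F)\setminus F|\le|F|\,\E|C^{(k-1)}(o)\setminus B(o,D)|+\chi_{k-1}|F\setminus F^{-D}|.
\]
We may therefore require that
\begin{equation}\label{eq:Fk}
\E|C^{(k-1)}(F_k)|\le2|F_k|,\qquad w_k\chi_{k-1}\le2^{-k}.
\end{equation}
In particular $\sum_k w_k<\infty$.

Explore $C^{(k)}(o)$ by generations. Generation $0$ is $C^{(k-1)}(o)$. Generation $j+1$ consists of the new vertices reached through the lower levels from the ranges of the stations of level $k$ located in generation $j$. Given the past, its expected size is at most $2|F_k|w_k=1/2$ times the size of generation $j$. Hence $\chi_k\le2\chi_{k-1}<\infty$.

If $C^+(o)\ne C^{(k)}(o)$, then a station of level larger than $k$ is located in $C^{(k)}(o)$. By \eqref{eq:Fk} this has probability at most $\chi_k\sum_{j>k}w_j\le2^{-k}$. Thus $\theta^+(1)=0$.

(b) \textit{Survival of the reverse process at $\lambda=1/2$.} Let $a_i$ be the probability that the in-cluster of $o$ has at least $2^i$ vertices when only the levels preceding block $i$ are used. We have $a_0=1$. We arrange by induction that $a_{i+1}\ge a_i-3\cdot2^{-i-4}$. This gives $a_i\ge1/2$ for all $i$, and so $\theta^-(1/2)\ge1/2$.

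Let $\mathcal E_x$ be the event that, with the levels preceding block $i$, at least $2^i$ vertices have a path to $x$ inside $B(x,D)$. Choose $D$ such that $\pr(\mathcal E_o)\ge a_i-2^{-i-4}\ge1/4$. For $k$ in block $i$ we require $|F_k^{-D}|\ge|F_k|/2$, and we put
\[
Y_k:=\frac1{|F_k|}\sum_{x\notin B(o,2D)}\pr\big(B(o,D)\subset F_k(x)\big)\,\mathbf 1_{\mathcal E_x}.
\]
Events $\mathcal E_x$ at distance larger than $2D$ are independent. By \eqref{eq:interior},
\[
\E[Y_k]\ge\frac14\Big(\frac12-\frac{|B(o,2D)|}{|F_k|}\Big),\qquad
\operatorname{Var}(Y_k)\le\frac{|B(o,2D)|}{|F_k|}.
\]
If the sets $F_k$ are large enough then, with probability at least $1-2^{-i-4}$, we have $Y_k\ge1/10$ for all $k$ in block $i$.

Condition on the levels preceding block $i$, and suppose that this event and $\mathcal E_o$ occur. Let $I\subset B(o,D)$ consist of $2^i$ vertices with a path to $o$. The thinning keeps some vertex of $I$ with probability $1-(1-2^{-i})^{2^i}\ge1/2$. Consider the stations $(x,A)$ of block $i$ such that $x\notin B(o,2D)$, $\mathcal E_x$ occurs and $A$ meets $I$. Their number is Poisson with mean at least
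\[
\sum_k\frac12\cdot w_k|F_k|\,Y_k\cdot\frac12=\sum_k\frac{Y_k}{16}\ge i+4,
\]
where the sums run over block $i$. Any such station adds $2^i$ vertices outside $B(o,D)$ to the in-cluster of $o$. Since $e^{-i-4}\le2^{-i-4}$, the bound on $a_{i+1}$ follows.
\end{proof}

\begin{proof}[Details on Remark~\ref{rem:subexp}]
Subexponential growth implies that, for every $D$, the ratio $|B(o,r-D)|/|B(o,r)|$ has upper limit $1$ as $r\to\infty$. Hence in part (a) above the sets $F_k$ can be balls centered at $o$. That part does not use the thinning. Without the thinning each level $k\ge1$ contributes $1/4$ to $m$. So $m=\infty$ and $\lambda_R=0$, while $\theta^+(1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Zd}]
The assumption implies $m<\infty$, so $\lambda_T>0$. A comparison with site percolation, based on \eqref{eq:irr}, gives $\lambda_F<\infty$.

Fix $\lambda>\lambda_R$ and $\delta\in(0,\lambda)$. We show that, for some $K$, the reverse process with law $\nu^K$ survives at density $\lambda+338\delta$. By Proposition~\ref{pro:bounded} this gives $\lambda_F(\nu^K)\le\lambda+338\delta$, and the theorem follows as in \eqref{eq:chain}.

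Let $Q_n:=\{x\colon\|x\|\le n\}$ and $c:=d2^d$. Fix $\varepsilon>0$ such that $1-\varepsilon^{\delta/(c\lambda)}$ exceeds the critical probability of site percolation on $\Z^2$.

(a) \textit{A finite-size estimate.} Almost surely some vertex has an infinite in-cluster in $\omega_\lambda$. Choose $k\ge1$ such that $C^-(Q_k)$ is infinite with probability at least $1-\varepsilon/3$. Given an independent configuration of density $\delta$, call $x$ a \textit{seed} if, in that configuration, every vertex of $x+Q_k$ has a path to $x$ inside $x+Q_k$. By \eqref{eq:irr} this has probability $s>0$. Vertices at mutual sup distances larger than $2k$ are seeds independently. Choose $j$ with $(1-s)^j\le\varepsilon/3$.

Let $r\ge k$ be an integer and put $n:=3jr$. The expected number of stations of $\omega_\lambda$ which meet $Q_{2n}$ and have reach larger than $r$ is at most
\[
\lambda\,\E\big[(4n+2\rho+1)^d;\,\rho>r\big]\le\lambda(12j+3)^d\,\E[\rho^d;\,\rho>r].
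\]
Fix $r$ so large that this is at most $\varepsilon/3$.

Suppose that there is no such station and that $C^-(Q_k)$ is infinite. Take a path from outside $Q_{2n}$ to $Q_k$, and start it at its last vertex outside $Q_{2n}$. Its steps have sup norm at most $r$. So the norms of its vertices take a value in each interval $(n+3ir,\,n+(3i+1)r]$, $0\le i<j$. This gives $j$ vertices at mutual sup distances larger than $2k$. Hence, with probability at least $1-\varepsilon$, some seed in $Q_{2n}\setminus Q_n$ has a path of $\omega_\lambda$ to $Q_k$ inside $Q_{2n}$.

The set $Q_{2n}\setminus Q_n$ is covered by the $c$ regions
\[
T_{i,\sigma}:=\{x\in Q_{2n}\colon\sigma_ix_i>n,\ \sigma_lx_l\ge0\text{ for all }l\},
\qquad 1\le i\le d,\ \sigma\in\{-1,1\}^d,
\]
which are images of each other under lattice symmetries. By Harris' inequality, each region $T$ satisfies
\begin{equation}\label{eq:region}
\pr(\text{no seed in $T$ has a path to $Q_k$ inside }Q_{2n})\le\varepsilon^{1/c}.
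\end{equation}
This event only involves arrows of sup length at most $4n$. So \eqref{eq:region} also holds for $\nu^K$ with $K:=4dn$, and we use this law from now on.

(b) \textit{Restarting from an explored set.} Let $I$ be a finite set containing $z+Q_k$, and let $T$ be one of the regions. Give density $\lambda$ to the stations which miss $I$ and density $t$ to those which meet $I$. The seeds are independent of both. Let $U$ be the set of vertices reached from the seeds in $z+T$ by paths inside $z+Q_{2n}$ which use only stations missing $I$. We speak of a \textit{success} if $I$ contains a seed in $z+T$, or if some station located in $U$ meets $I$.

Put $w:=\infty$ if $I$ contains a seed in $z+T$, and $w:=\sum_{x\in U}\nu^K_x(A\cap I\ne\emptyset)$ otherwise. The law of $w$ does not depend on $t$, and the probability of failure is $\E[e^{-tw}]$. For $t=\lambda$ this is at most $\varepsilon^{1/c}$, by \eqref{eq:region}. For $t=\delta$, Jensen's inequality gives
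\begin{equation}\label{eq:jensen}
\E[e^{-\delta w}]\le\big(\E[e^{-\lambda w}]\big)^{\delta/\lambda}\le\varepsilon^{\delta/(c\lambda)}.
\end{equation}

(c) \textit{Renormalization.} To each site $v$ of the lattice $n\Z^2\times\{0\}^{d-2}$ attach two independent configurations of density $\delta$, made of stations located in $v+Q_{6n}$. A vertex lies in at most $13^2$ of these boxes. So the union of $\omega_\lambda$ and all these configurations is dominated by $\omega_{\lambda+338\delta}$.

We test sites one at a time, and we grow a finite subset $I$ of the in-cluster of $Q_k$ in this union. Two properties are preserved.
\begin{enumerate}[(i)]
\item Given the past, the stations of $\omega_\lambda$ which miss $I$ are unconditioned.
\item Each \textit{occupied} site $v$ has a vertex $z_v\in v+Q_{2n}$ such that $z_v+Q_k\subset I$.
\end{enumerate}
Initially $I=Q_k$, and the site $0$ is occupied with $z_0=0$.

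Pick, by a fixed rule, an untested site $v\neq0$ adjacent to an occupied site $u$, and write $z:=z_u$. Let $i$ be the coordinate in which $u$ and $v$ differ. Choose $\sigma$ with $\sigma_l(v_l-z_l)\ge0$ for all $l$. Since $|v_i-z_i|\le3n$ and $|v_l-z_l|\le2n$ for $l\ne i$, we have
\[
z+T_{i,\sigma}\subset v+Q_{2n},\qquad z+Q_{2n+k}\subset v+Q_{6n}.
\]
Let $I'$ be the current value of $I$. First add to $I$ the vertices of $z+Q_{2n}$ at which the first configuration of $v$ has a station meeting $I'$. Then repeatedly add the vertices of $z+Q_{2n}$ at which $\omega_\lambda$ has a station that misses $I'$ and meets the current set. Finally, define the seeds by the second configuration of $v$. If $I$ now contains a seed in $z+T_{i,\sigma}$, declare $v$ occupied, call one such seed $z_v$, and add $z_v+Q_k$ to $I$.

We have only inspected stations of $\omega_\lambda$ which meet the new set $I$, so (i) persists. Property (ii) holds by construction. A success in the sense of (b), for the set $I'$ and $t=\delta$, makes $v$ occupied. By \eqref{eq:jensen}, each tested site is therefore occupied with conditional probability at least $1-\varepsilon^{\delta/(c\lambda)}$.

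An exploration of this kind on $\Z^2$, whose conditional probabilities are bounded below by a constant larger than the site percolation threshold, occupies infinitely many sites with positive probability \cite[Lemma 1]{GM}. On that event $C^-(Q_k)$ is infinite, by (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:balls}]
(1) Here $m<\infty$ if and only if $\E[R^d]<\infty$, so Theorems~\ref{th:reverse} and~\ref{th:Zd} apply.

(2) Suppose that $M_R=\infty$ and fix $\lambda>0$. Tile $\Z^d$ by cubes of side $s$, and call a cube good if it hosts a station of radius at least $(d+1)s$. Such a station covers all the cubes which share a face with its own. Cubes are good independently, with probability $1-\exp(-\lambda s^d\pr(R\ge(d+1)s))$. For a suitable $s$ this exceeds the site percolation threshold of $\Z^d$, whence $\theta^+(\lambda)>0$.

Suppose now that $M_R<\infty$. We use a multiscale inequality of the type introduced by Gou\'er\'e \cite{G}. The event $\{C^+(Q_n)\not\subset Q_{2n}\}$ depends only on the stations located in $Q_{2n}$; let $\pi(n)$ be its probability. The probability that some station located in $Q_{20n}$ has radius larger than $n$ is at most $41^dM_R\lambda$.

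If there is no such station, a path from $Q_{10n}$ to the complement of $Q_{20n}$ visits vertices $x,x'$ with $\|x\|\in(10n,11n]$ and $\|x'\|\in(16n,17n]$. Take $z,z'\in n\Z^d$ within sup distance $n/2$ of $x$ and $x'$. Then $\|z\|\le11n$ and $16n\le\|z'\|\le17n$. The boxes $z+Q_{2n}$ and $z'+Q_{2n}$ are disjoint, and the path leaves them after visiting $x$ and $x'$ respectively. By independence,
\[
\pi(10n)\le c_1\pi(n)^2+c_2\lambda,\qquad\pi(1)\le c_2\lambda,
\]
where $c_1:=35^{2d}$ and $c_2:=41^d(M_R+1)$. If $4c_1c_2\lambda\le1$, induction gives $\pi(10^k)\le2c_2\lambda\le1/2$ for all $k$. But $\theta^+(\lambda)>0$ would imply that almost surely some out-cluster is infinite, and so $\pi(n)\to1$. Hence $\lambda_F>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:RE}]
As noted in \cite{BZ}, the annealed processes depend only on the largest radius at each vertex. For an integer $r\ge1$, this radius is at least $r$ with probability $pq_r\le q_1<1$. Put $t_r(p):=-\log(1-pq_r)$. The arrows then have the same law as in the Poisson model with density $t_1(p)$ whose radii have tail $t_r(p)/t_1(p)$. Call this range law $\nu(p)$.

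By convexity, $t_r(p')\ge(p'/p)\,t_r(p)$ when $p<p'$. So the model with parameter $p'$ dominates the Poisson model with law $\nu(p)$ and density $(p'/p)\,t_1(p)$. Suppose that the expected size is infinite at $p$. Then $t_1(p)\ge\lambda_T(\nu(p))$, so the reverse process survives at every $p'>p$ by Theorem~\ref{th:reverse}. Under the assumptions of (2) the firework process survives too, by Theorems~\ref{th:nonamenable} and~\ref{th:Zd}. This proves (2) and the inequality $p_R\le p_F$.

Moreover, $pq_r\le t_r(p)\le pq_r/(1-q_1)$. Consider the fixed range law whose radii have tail $q_r/q_1$. The model with parameter $p$ lies between two Poisson models with this law and densities proportional to $p$. Theorems~\ref{th:reverse} and~\ref{th:balls} now give (3) and the rest of (1).

For (4), consider the environments in which some vertex $x$ hosts a station and the process started at $x$ survives. This set is $\Gamma$-invariant. It has positive probability: an infinite $C^+(o)$ requires a station at $o$, while $C^-(o)$ does not depend on the stations at $o$. Hence it has probability $1$. Since $R$ is unbounded, in such an environment the arrow $x\to o$ has positive probability. So does $o\to x$, provided that $o$ hosts a station. Harris' inequality completes the proof.
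\end{proof}

\end{document}
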